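# Susceptibility of the Long-Range Ferromagnetic Quantum Heisenberg Chain at Low Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-$S$ Heisenberg chain with ferromagnetic couplings $J/r^p$, $p>2$, is studied without any spin-wave approximation. For $p=3$, the case left open by Nakano and Takahashi, we prove that the susceptibility satisfies $\chi\sim\frac23JS^4T^{-2}\ln(J/T)$ as $T\to0$. For $p>3$ we prove $\chi\sim\frac23\zeta(p-2)JS^4T^{-2}$. In both cases the scaling form of the correlation function is also obtained. For $2<p<3$ we prove upper and lower bounds of order $T^{-(p-1)/(p-2)}$. All results hold for every fixed $S$.

KEYWORDS: Heisenberg chain, long-range interactions, susceptibility, logarithmic correction, Ward identity, Lee–Yang theorem

## 1. Introduction

The thermodynamics of the spin-$1/2$ ferromagnetic chain has been calculated for nearest-neighbor exchange [1] and for inverse-square exchange [2]. No solution is known for a general power $1/r^p$. Nakano and Takahashi [3] treated this case by the modified spin-wave theory [4]. They predicted $\chi\propto T^{-2}$ for $p>3$ and $\chi\propto T^{-(p-1)/(p-2)}$ for $2<p<3$. For $p=3$ they obtained no formula, but suggested a logarithmic factor. Later calculations used a Green's function decoupling [5] and, for classical spins, a spectral density ansatz [6]. None of these approximations comes with an error bound.

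Rigorous work has dealt with other quantities. The spin-wave free energy is established for nearest-neighbor exchange in one, two and three dimensions [7–9], and for long-range exchange in two dimensions [9]. Recent preprints prove spontaneous magnetization and Bloch's law in three dimensions [10]. For chains with $p>2$ the equilibrium state is unique [11], correlations decay [12], and the free energy is analytic [13]. These theorems do not determine how $\chi$ diverges. We know of no earlier proof of its order of growth for any finite $p>2$.

We take the periodic chain of ref. [3], with the ground state energy subtracted:

$$
H=\sum_{\{x,y\}}J^N_{x-y}h_{xy},\qquad h_{xy}=S^2-\mathbf S_x\cdot\mathbf S_y\ge0,\qquad J^N_r=J\left|\frac{\pi/N}{\sin(\pi r/N)}\right|^p. \tag{1.1}
$$

With $\beta=1/T$, put

$$
g_N(r)=\langle\mathbf S_0\cdot\mathbf S_r\rangle_N,\qquad g=\lim_{N\to\infty}g_N,\qquad \chi=\lim_{N\to\infty}\frac\beta3\sum_r g_N(r),
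$$

and define the length

$$
\xi=\begin{cases}\zeta(p-2)S^2\beta J&(p>3)\\ S^2\beta J\ln(\beta J)&(p=3)\\ (S^2\beta J)^{1/(p-2)}&(2<p<3).\end{cases} \tag{1.2}
$$

**Theorem.** *Fix $S\in\{\frac12,1,\frac32,\dots\}$ and $p>2$. The limits $g$ and $\chi$ exist.*

*(i) If $p\ge3$, then for every fixed $m$, as $\beta\to\infty$,*

$$
\max_{1\le r\le m\xi}\left|g(r)-S^2e^{-r/\xi}\right|\to0,\qquad \chi=\left(\tfrac23+o(1)\right)\beta S^2\xi. \tag{1.3}
$$

*(ii) If $2<p<3$, there are positive constants $c_p,C_p$, depending only on $p$, such that for all sufficiently large $\beta$*

$$
c_p\,\beta S^2\xi\le\chi\le C_p\,\beta S^2\xi. \tag{1.4}
$$

The basic inequalities are formulated in §2. In §3 we bound the contribution of distances beyond $\xi$. In §4 we show that block spins align, which completes part (ii). In §5 we derive an approximate differential equation for $g$ and prove part (i). The results are compared with spin-wave theory in §6.

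## 2. Formulation of the Basic Inequalities

We set $J=1$ and $\ell=\ln\beta$, and take $\beta$ large. Constants $C,c$ may depend on $S$ and $p$. Constants $C_p,c_p$ depend only on $p$, and $C_0,c_0$ are absolute. For $1\le r\le N/2$ we have $r^{-p}\le J_r^N\le(\pi/2)^pr^{-p}$. The matrix $e^{-\beta H}$ is nonnegative in the $S^3$ basis, so $g_N(r)=\frac32\langle S_0^+S_r^-\rangle_N\ge0$.

We use the theorem of Araki and Kishimoto [11]: a chain whose interaction energy across a cut is bounded has a unique KMS state. It applies because $\sum r^{1-p}<\infty$. The periodic Gibbs states therefore converge to this state $\langle\cdot\rangle$, which is invariant under translations and rotations. It is a factor state, so it is clustering. Inequalities for local observables will be proved at finite $N$ and passed to the limit.

We write $P(\cdot)$ for the expectation of a spectral projection, and

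$$
q(r)=\max_{1\le r'\le r}\langle h_{0r'}\rangle,\qquad D(L)=\sum_{r=1}^Lr^{2-p},\qquad \gamma=\beta^{-3/2}\ell^2 .
$$

For a finite set $B$, let $j_B$ be the quantum number of $\mathbf S_B=\sum_{x\in B}\mathbf S_x$. Let $Q_B$ be the projection onto $j_B<S|B|$. Apart from (b), the following estimates are of the kind used in refs. [7,8].

**Lemma 1.**

*(a) For distinct sites, $h_{xz}\le C(h_{xy}+h_{yz})$. If $2\le|B|\le4$, then $\langle Q_B\rangle\le Cq(\operatorname{diam}B)$.*

*(b) If $O$ changes sign under the exchange of sites $x$ and $y$, then $|\langle O\rangle|\le2\|O\|\langle Q_{xy}\rangle^{1/2}$. If also $O=Q_BOQ_B$ with $x,y\in B$, then $|\langle O\rangle|\le2\|O\|(\langle Q_{xy}\rangle\langle Q_B\rangle)^{1/2}$.*

*(c) For an interval $B$ of $L$ sites, $\langle1-j_B/(SL)\rangle\le q(L)/S^2$.*

*(d) $q(r)\le C\gamma r^2$.*

*Proof.* The sum of the $h_{xy}$ over a connected graph on $B$ has the same kernel as $Q_B$. This gives (a).

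The exchange acts trivially on the range of $\Pi=1-Q_{xy}$, so $\Pi O\Pi=0$. Thus $O=Q_{xy}O+\Pi OQ_{xy}$. Since $\Pi$ commutes with $Q_B$, the Schwarz inequality gives (b).

Part (c) follows from

$$
\sum_{\{x,y\}\subset B}h_{xy}=\tfrac12(SL-j_B)(SL+j_B+1). \tag{2.1}
$$

For (d), move site $x$ to $y-1$ by neighboring exchanges. For any vector $\psi$ this gives $\|Q_{xy}\psi\|\le2\sum_{x\le z<y}\|Q_{z,z+1}\psi\|$. Hence

$$
h_{xy}\le C(y-x)\sum_{x\le z<y}h_{z,z+1},
$$

and it suffices to treat $r=1$. With (2.1), this also shows that the nearest-neighbor energy inside $B$ is at least $cL^{-2}(SL-j_B)$. At most $(2SL+1)L^k$ states have $SL-j_B=k$. Take $L=\lfloor c'(\beta/\ell)^{1/2}\rfloor$ with $c'$ small. The partition function of the block at $\beta/2$ is then at most $2(2SL+1)$.

Dropping the bonds between blocks, we obtain $\ln Z(\beta/2)\le CN\beta^{-1/2}\ell^{3/2}$ for large $N$. Convexity and $Z(\beta)\ge1$ give $\frac\beta2\langle H\rangle_N\le\ln Z(\beta/2)$, and (d) follows. ∎

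For self-adjoint local operators, put

$$
\dot X=i[H,X],\qquad X\circ Y=\tfrac12(XY+YX),\qquad \Omega(X)=\langle[X,[H,X]]\rangle .
$$

The next lemma is the classical Ward identity [14] with a quantum error term. Its proof is the usual spectral comparison of Duhamel and equal-time functions [15].

**Lemma 2.** $\;|\langle\dot X\circ Y\rangle+T\langle i[X,Y]\rangle|\le\frac12\sqrt{\Omega(X)\Omega(Y)}$.

*Proof.* Let $w_n$ be the Gibbs weight of the level $E_n$, and let $x=\beta(E_m-E_n)/2$. The expression inside the modulus is

$$
\frac i2\sum_{m,n}X_{mn}Y_{nm}(w_m+w_n)(E_m-E_n)\Big(1-\frac{\tanh x}x\Big),
$$

while $\Omega(X)=\sum|X_{mn}|^2(w_m+w_n)(E_m-E_n)\tanh x$. Use $0\le1-x^{-1}\tanh x\le|\tanh x|$ and the Schwarz inequality. ∎

For a real function $f$, let $\mathbf S(f)=\sum f_x\mathbf S_x$. With $J_r=r^{-p}$, or $J_r^N$ on the ring, direct calculation gives

$$
\dot{\mathbf S}(f)=\sum_{x<y}J_{y-x}(f_y-f_x)\,\mathbf S_y\times\mathbf S_x,\qquad
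\Omega(S^\alpha(f))\le S^2\mathcal E(f), \tag{2.2}
$$

where $\mathcal E(f)=\sum_{x<y}J_{y-x}(f_y-f_x)^2$.

**Lemma 3.** *Let $a,b$ be real and finitely supported. Let $O=\sum c_{\alpha\alpha'}S^\alpha(a)\circ S^{\alpha'}(b)$ with $c_{\alpha\alpha'}\in[-1,1]$. Put*

$$
\mu(a,b)=\|a\|_\infty\|b\|_1+\|a\|_1\|b\|_\infty,\qquad d_{xy}=|a_x-a_y|\|b\|_1+\|a\|_1|b_x-b_y|.
$$

*Then*

$$
\|[O,[H,O]]\|\le C\mu\sum_{x<y}J_{y-x}d_{xy},\qquad
\Omega(O)\le C\sum_{x<y}J_{y-x}d_{xy}\left(d_{xy}+\mu\sqrt{q(y-x)}\right).
$$

*Proof.* Fix $h=h_{xy}$. Define $O_0$ by replacing $a_x,a_y$ by their mean, and likewise $b_x,b_y$. Then $[h,O_0]=0$. With $O_1=O-O_0$,

$$
[O,[h,O]]=[O_1,[h,O_1]]+[h,[O_0,O_1]].
$$

The operator $O_1$ is a sum of terms on at most two sites, whose norms add up to at most $Cd_{xy}$. The norms of the terms of $O_0$ touching a given site add up to at most $C\mu$. Thus $\|[O_0,O_1]\|\le C\mu d_{xy}$. The first bound follows from $d_{xy}\le2\mu$. The second follows from $|\langle[h,X]\rangle|\le C\|X\|\langle h\rangle^{1/2}$. ∎

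## 3. Upper Bound

We work on the ring and put $\Sigma(L)=\sum_{|r|\le L}g_N(r)$, counting each site once. Let $B$ be an interval of $L$ sites, and let $B'=B+d$ with $2L\le d\le N/2$. The Lee–Yang theorem gives Newman's inequality (see the Appendix):

$$
\langle(S_B^3)^4\rangle\le3\langle(S_B^3)^2\rangle^2\le\tfrac13L^2\Sigma(L)^2. \tag{3.1}
$$

Take $f_x=(1-\operatorname{dist}(x,B)/L)_+$. This function vanishes on $B'$, and $\mathcal E(f)\le C_pD(L)/L$. We apply Bogoliubov's inequality [16],

$$
|\langle[X,Y]\rangle|^2\le\beta\,\Omega(X)\langle Y^2\rangle,
$$

to $X=S^3(f)$ and $Y=S_B^1S_{B'}^2$. The Schwarz inequality and (3.1) bound $\langle Y^2\rangle$, so

$$
\sum_{|t|<L}(L-|t|)g_N(d+t)\le C_p\epsilon_L\,L\Sigma(L),\qquad \epsilon_L=\left(\frac{\beta S^2D(L)}L\right)^{1/2}.
$$

Three windows $|r-d|\le L/2$ suffice to cover $2L<r\le\min(4L,N/2)$. Since $g_N\ge0$,

$$
\Sigma(4L)\le(1+C_p\epsilon_L)\Sigma(2L).
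$$

We iterate this inequality, as in Ibragimov's argument for mixing sequences [17]. The $\epsilon_L$ are summable over dyadic $L$ and do not depend on $N$. The tails of $\sum g_N$ are therefore uniformly small, so $\chi$ exists and equals $\frac\beta3\sum_rg(r)$.

For $L\ge\xi$ we have $\epsilon_L\le C_p(\xi/L)^{\lambda}$ with $\lambda=\min(\frac{p-2}2,\frac14)$. Hence

$$
\sum_{r\in\mathbb Z}g(r)\le\exp\left[C_p(\xi/L)^\lambda\right]\sum_{|r|\le2L}g(r)\qquad(L\ge\xi). \tag{3.2}
$$

Since $g(r)\le S^2$ for $r\ne0$, the choice $L=\lceil\xi\rceil$ proves the upper bound in (1.4).

## 4. Alignment of Block Spins

Let $B_1,B_2$ be disjoint intervals of $L$ sites inside an interval of length $R$. Write $j_1,j_2,j$ for the total spins of $B_1,B_2,B_1\cup B_2$, and put $\mathbf m_i=\mathbf S_{B_i}/(SL)$. The misalignment of the blocks is measured by

$$
W=\frac{j_1j_2}{(SL)^2}-\mathbf m_1\cdot\mathbf m_2=\frac{(j_1+j_2-j)(j_1+j_2+j+1)}{2(SL)^2},\qquad 0\le W\le4. \tag{4.1}
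$$

**Lemma 4.** *With $\kappa=\beta S^2L^2R^{-p}$ and $0<\delta\le1$,*

$$
P(W>\delta)\le\delta^{-2}\left[C_0e^{-c_0\kappa\delta^2}+C\left(R^pL^{-4}\delta^{-4}\right)^{3/2}\right]. \tag{4.2}
$$

*Proof.* Put $Y_1=m_1^1m_2^1+m_1^2m_2^2$, where superscripts denote components, and $Y_2=(\mathbf m_1\times\mathbf m_2)^3$. Both have norm at most $2$. For $0\le\kappa'\le\kappa$ we have the diamagnetic inequality

$$
\operatorname{Tr}\exp\{-\beta H+\kappa'[(\cos\phi-1)Y_1+\sin\phi\,Y_2]\}\le Z.
$$

Indeed, in the $S^3$ basis the perturbation only changes certain hopping coefficients from $\beta J^N_{x-y}$ to $\beta J^N_{x-y}-t+te^{\pm i\phi}$, with $0\le t\le\beta J^N_{x-y}$. Their moduli do not increase.

Choose either $\phi=\pi$ and $\kappa'=\kappa\delta/4$, or $\phi=\pm\arcsin(\delta/2)$ and $\kappa'=\kappa$. For each $Y\in\{-Y_1,Y_2,-Y_2\}$ we obtain

$$
\operatorname{Tr}\exp\{-\beta H+\tfrac12\kappa\delta(Y-\delta)\}\le Z. \tag{4.3}
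$$

Since $Y$ does not commute with $H$, we turn (4.3) into a tail bound through a smooth measurement of $Y$. Let $y_0\ge2\delta$. Let $\varphi$ be a fixed smooth step, rescaled to rise from $0$ to $\pi/2$ on $[y_0,y_0+\delta]$. Put $F_0=\cos\varphi(Y)$ and $F_1=\sin\varphi(Y)$. With $\rho$ the Gibbs density matrix, put

$$
w_i=\langle F_i^2\rangle,\qquad \rho_i=F_i\rho F_i/w_i,\qquad E=\sum_iF_iHF_i-H=\tfrac12\sum_i[F_i,[H,F_i]].
$$

The map $\rho\mapsto\sum F_i\rho F_i$ is unital, so it does not decrease the entropy $\mathsf S$. The entropy of mixing is at most $w_1\ln(e/w_1)$. Therefore $\mathsf S(\rho)\le\sum w_i\mathsf S(\rho_i)+w_1\ln(e/w_1)$. In terms of relative entropies,

$$
\sum_iw_i\mathsf S(\rho_i\|\rho)\le w_1\ln(e/w_1)+\beta\langle E\rangle .
$$

The state $\rho_1$ is supported on $Y\ge2\delta$. By (4.3) and the Gibbs variational principle, $\mathsf S(\rho_1\|\rho)\ge\kappa\delta^2/2$. It follows that

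$$
w_1\le e^{1-\kappa\delta^2/4}+\frac{4\beta\langle E\rangle}{\kappa\delta^2}. \tag{4.4}
$$

Between the eigenspaces of $Y$,

$$
E_{yy'}=\tfrac12\sum_i\Big(\frac{F_i(y)-F_i(y')}{y-y'}\Big)^2[Y,[H,Y]]_{yy'}.
$$

By Fourier transformation of $F_i'$, each divided difference is a superposition of functions $e^{ity}e^{it'y'}$ with total weight at most $C_0/\delta$. Lemma 3 thus gives $\|E\|\le C\delta^{-2}L^{-2}$. Also $E_{yy'}=0$ when $y,y'\le y_0$, so $\langle E\rangle\le2\|E\|P(Y>y_0)^{1/2}$. Now (4.4) yields

$$
P(Y>y_0+\delta)\le e^{1-\kappa\delta^2/4}+CR^pL^{-4}\delta^{-4}P(Y>y_0)^{1/2}.
$$

Apply this at $y_0=2\delta$ and at $y_0=3\delta$, and then replace $\delta$ by $\delta/4$. We find that $P(Y>\delta)$ is bounded by the square bracket in (4.2).

It remains to pass to $W$. The identity

$$
|\mathbf S_{B_1}\times\mathbf S_{B_2}|^2=j_1(j_1+1)j_2(j_2+1)-t(t+1),\qquad t=\mathbf S_{B_1}\cdot\mathbf S_{B_2}\le j_1j_2,
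$$

shows that the left side is at least $(j_1j_2)^2-t^2$. Hence $W\le|\mathbf m_1\times\mathbf m_2|+2(\mathbf m_1\cdot\mathbf m_2)_-$.

The reduced state of the two blocks commutes with $j$, and the $Y_i$ commute with $j_1,j_2$. We may therefore condition on $(j_1,j_2,j)$. Each conditional state is rotation invariant, so in it $\langle Y_2^2\rangle=\frac13|\mathbf m_1\times\mathbf m_2|^2$ and $\langle Y_1\rangle=\frac23\mathbf m_1\cdot\mathbf m_2$. If the conditional probabilities of $|Y_2|>\delta$ and $-Y_1>\delta$ add up to at most $\delta^2$, then $W\le(\sqrt{15}+9)\delta$. Markov's inequality and a rescaling of $\delta$ give (4.2). ∎

Now let $2<p<3$. We double the block size repeatedly, in the spirit of Dyson's hierarchical argument [18]. For adjacent blocks, $R=2L$ and $\kappa=2^{-p}(\xi/L)^{p-2}$. Lemma 4 with $\delta=\kappa^{-1/4}+L^{-1/8}$ gives

$$
\langle W\rangle\le C_0\kappa^{-1/4}+CL^{-1/8}.
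$$

This bound is trivial if $\delta>1$. Put $\nu(L)=\langle1-j_1/(SL)\rangle$. By (4.1),

$$
\nu(2L)-\nu(L)=\frac{\langle j_1+j_2-j\rangle}{2SL}\le\langle W\rangle^{1/2}\le C_p(L/\xi)^{(p-2)/8}+CL^{-1/16}.
$$

Choose a power of two $L_0$, independent of $\beta$, such that the second terms sum to at most $1/6$ over dyadic $L\ge L_0$. Choose $c_p$ such that the first terms sum to at most $1/6$ over dyadic $L\le c_p\xi$. By Lemma 1(c,d), $\nu(L_0)\le1/6$ for large $\beta$.

The largest dyadic $L\le c_p\xi$ therefore has $\nu(L)\le1/2$, and

$$
\sum_rg(r)\ge L^{-1}\langle j_1^2\rangle\ge S^2L/4\ge c_pS^2\xi/8 .
$$

This completes the proof of part (ii).

## 5. Correlation Function for $p\ge3$

### 5.1 Scales and the main estimate

We use the parameters

$$
s=\lceil\beta^{1/2}\ell^{-4}\rceil,\qquad \Lambda_0=\lceil\beta^{1/2}\ell^{16}\rceil,\qquad r_0=\beta^{1/2}\ell^{35},\qquad \epsilon=\frac{\ln\ell}\ell .
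$$

Let $A$ be the smallest number $\ge1$ such that

$$
q(r)\le A(r+r_0)/\xi\qquad\text{for all }r\ge1. \tag{5.1}
$$

It is finite because $q\le S^2$. In §5.5 we show that it stays bounded as $\beta\to\infty$.

Let $\tau^L(x)=(L-|x|)_+/L^2$, and let $G_L=\tau^L*g$ be the smoothed correlation function.

**Proposition 5.** *Fix $M$. For integers $\Lambda_0\le\Lambda\le\xi$ and $5\Lambda\le t_0<t_1\le M\Lambda$, put*

$$
I=[t_0,t_1)\cap\mathbb Z,\qquad G=G_\Lambda,\qquad D=D(\Lambda),\qquad \Delta=A(\Lambda+r_0)/\xi .
$$

*Then*

$$
\Big|S^2D\,[G(t_0)-G(t_1)]-T\sum_{t\in I}G(t)\Big|\le C_M\,\epsilon D\Delta. \tag{5.2}
$$

The proof occupies §§5.2–5.4, where constants may depend on $M$. A quantity is called *negligible* if it is $O(\epsilon D\Delta)$.

In the stated range, $D$ is comparable to $\xi/\beta$. Hence $T\Lambda/\ell$ and $\Lambda^{3-p}\Delta$ are negligible. So are

$$
\ell\Lambda^{1/2}s^{-3/2},\qquad \ell/s,\qquad Ts,\qquad \ell\gamma^{1/2}\Lambda/s,\qquad \ell s\gamma\Lambda, \tag{5.3}
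$$

since each of them is $O(T\Lambda/\ell)$.

### 5.2 Ward identity

Define the trilinear forms

$$
F(f;a,b)=\sum_\alpha\sum_{z\ne w}a_zb_w\left\langle\dot S^\alpha(f)\circ(\mathbf S_z\times\mathbf S_w)^\alpha\right\rangle,
$$

$$
K(f;a,b)=F(f;a,b)-2T\sum_{z,w}a_zb_w(f_z-f_w)g(z-w).
$$

Both are antisymmetric in $a,b$. The operator $\sum_{z\ne w}a_zb_w\mathbf S_z\times\mathbf S_w$ is the cross product of $\mathbf S(a)$ and $\mathbf S(b)$ formed with $\circ$, so Lemma 3 applies to its components. Since $\sum_\alpha i[S_z^\alpha,(\mathbf S_z\times\mathbf S_w)^\alpha]=-2\mathbf S_z\cdot\mathbf S_w$, the form $K$ is a sum of three expressions estimated in Lemma 2.

Say that $f$ has *width* $L$ if its total variation is at most $C\|f\|_\infty$ and its Lipschitz constant is at most $C\|f\|_\infty/L$. If $a$ and $b$ have width $s$, then

$$
\sum_xd_{x,x+r}\le C\mu r,\qquad d_{x,x+r}+\mu\sqrt{q(r)}\le C\mu\min(1,r/s).
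$$

Also $\sum_rr^{1-p}\min(1,r/L)\le C\ell/L$ for $L\le\xi$. For $f$ of width $L\le\xi$, Lemmas 2 and 3 and (2.2) therefore give

$$
|K(f;a,b)|\le C\ell\,\|f\|_\infty\,\mu(a,b)\,(Ls)^{-1/2}. \tag{5.4}
$$

This remains true when $f$ is a step rising from $0$ to $1$, with $\dot{\mathbf S}(f)$ defined by the convergent sum (2.2). To see this, subtract the ramp $n^{-1}\sum_{v=n}^{2n-1}1_{(v,\infty)}$ and let $n\to\infty$. The energy $\mathcal E$ of the ramp tends to zero. Its contribution to $K$ tends to zero by clustering, since $\langle\dot{\mathbf S}(1_{(v,\infty)})\rangle=0$.

We now choose

$$
b=\tau^\Lambda,\qquad a_t=\tau^s(\cdot-t),\qquad \theta_t=\sum_{t'\ge t}a_{t'},\qquad \bar\theta_t=\tfrac12(\theta_t+\theta_{t+1}).
$$

Thus $\theta_t$ is a rising step of width $s$ at $t$, and $a_t=\theta_t-\theta_{t+1}$. We shall evaluate

$$
\Phi=\sum_{t\in I}F(\bar\theta_t;a_t,b)
$$

in two ways. The bound (5.4) is too weak to be applied term by term, but the errors cancel in the sum.

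Let $\sigma$ be the step that rises linearly on $[2\Lambda,3\Lambda]$. Put $f_t=\theta_t-\sigma$ and $\bar f_t=\bar\theta_t-\sigma$. These functions have finite support.

Let $X,Y,U$ be components of $\mathbf S(\bar f_t),\mathbf S(a_t),\mathbf S(b)$, respectively. Expand the stationarity relation $\langle[H,X\circ(Y\circ U)]\rangle=0$, and contract the components with the antisymmetric tensor. Reorder the products by the general identity

$$
(X\circ Y)\circ V-X\circ(Y\circ V)=\tfrac14[Y,[X,V]].
$$

This expresses the cyclic sum of $F(\bar f_t;a_t,b)$ through $\langle[U,[X,\dot Y]]\rangle$ and $\langle[Y,[X,\dot U]]\rangle$. Only bonds joining the supports of $a_t$ and $b$ contribute to these, so they are $O(\Lambda^{-p})$. The terms of $K$ proportional to $T$ cancel in the cyclic sum. Hence

$$
K(\bar f_t;a_t,b)-K(a_t;\bar f_t,b)+K(b;\bar f_t,a_t)=O(\Lambda^{-p}).
$$

On the other hand, linearity gives

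$$
K(\bar f_t;a_t,b)+K(a_t;\bar f_t,b)=K(f_t;f_t,b)-K(f_{t+1};f_{t+1},b).
$$

Add these equations and sum over $t\in I$. The last right side telescopes. By (5.4),

$$
|K(f_t;f_t,b)|\le C\ell/s,\qquad |K(b;\bar f_t,a_t)|+|K(\sigma;a_t,b)|\le C\ell\Lambda^{-1/2}s^{-3/2}.
$$

Thus $\sum_{t\in I}K(\bar\theta_t;a_t,b)$ is negligible.

Finally, $\bar\theta_t$ vanishes on the support of $b$. The function $2\sum_{t\in I}\bar\theta_ta_t=\theta_{t_0}^2-\theta_{t_1}^2$ equals $1_I$ except at $O(s)$ sites. We conclude that

$$
\Phi=T\sum_{t\in I}G(t)+\text{negligible}. \tag{5.5}
$$

### 5.3 Evaluation of the spin current

By (2.2),

$$
\Phi=\sum_{x<y}r^{-p}\sum_{z,w}k(x,y,z)\,b_w\,\Gamma,\qquad r=y-x,
$$

where

$$
k(x,y,z)=\sum_{t\in I}[\bar\theta_t(y)-\bar\theta_t(x)]a_t(z),\qquad
\Gamma=\sum_\alpha\langle(\mathbf S_y\times\mathbf S_x)^\alpha\circ(\mathbf S_z\times\mathbf S_w)^\alpha\rangle .
$$

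We have $0\le k\le\min(1,r/s)$, and $\sum_{x,z}k=r|I|$ at fixed $r$. The kernel vanishes unless $z$ is within $s$ of $I$ and within $2s$ of $[x,y]$.

*Bonds with $r>\Lambda$.* Suppose that the four sites are distinct, and call their set $B$. The operator in $\Gamma$ is a scalar, so it commutes with $Q_B$. It is odd under the exchange of $z$ and $w$, so it vanishes on the kernel of $Q_B$. Lemma 1 and (5.1) give

$$
|\Gamma|\le C\sqrt{q(C\Lambda)q(Cr)}\le C\Delta\sqrt{r/\Lambda}.
$$

These terms contribute $O(\Lambda^{3-p}\Delta)$. Terms with coinciding sites have total weight $O(\Lambda)$ at fixed $r$, and contribute $O(\Lambda^{2-p})$. Both contributions are negligible.

*Bonds with $r\le\Lambda$ and $z\in\{x,y\}$.* From now on $w$ differs from $x,y,z$. Write $k_x,\Gamma_x$ and $k_y,\Gamma_y$ for the values at $z=x$ and $z=y$. Then

$$
k_x\Gamma_x+k_y\Gamma_y=\tfrac12(k_x+k_y)(\Gamma_x+\Gamma_y)+\tfrac12(k_y-k_x)(\Gamma_y-\Gamma_x).
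$$

The operator in $\Gamma_x+\Gamma_y$ is odd under the exchange of $x$ and $y$, so its expectation is $O(\gamma^{1/2}r)$. The first term therefore contributes $O(\ell\gamma^{1/2}\Lambda/s)$. In the second term the sum over $t$ telescopes:

$$
k_y-k_x=\tfrac12[\theta_{t_0}(y)-\theta_{t_0}(x)]^2-\tfrac12[\theta_{t_1}(y)-\theta_{t_1}(x)]^2.
$$

It contributes $O(\mathcal E(\theta_0))=O(\ell/s)$. Both are negligible.

*Bonds with $r\le\Lambda$ and four distinct sites.* Here

$$
\Gamma=S^2[g(x-w)-g(y-w)]-\langle\mathbf S_w\cdot\mathbf R\rangle,\qquad \mathbf R=\mathbf S_xh_{yz}-\mathbf S_yh_{xz}. \tag{5.6}
$$

Lemma 1(b) gives

$$
|g(t)-g(t')|\le C\sqrt{q(|t-t'|)}\qquad(t>t'\ge1). \tag{5.7}
$$

We may therefore restore $z=x,y$ in the first term of (5.6), again at the cost $O(\ell\gamma^{1/2}\Lambda/s)$. After summation over $z,w,t$, this term becomes

$$
S^2\sum_{r\le\Lambda}r^{-p}\sum_v[\bar\theta_0(v+r)-\bar\theta_0(v)]\sum_{i=0}^{r-1}[G(t_0+v+i)-G(t_1+v+i)].
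$$

The sums over $v,i$ have total weight $r^2$ and are supported on $|v+i|\le r+s$. On $[3\Lambda,(M+2)\Lambda]$, the Lipschitz constant of $G$ is at most $Cq(C\Lambda)/\Lambda\le C\Delta/\Lambda$. Replacing $v+i$ by $0$ thus costs at most

$$
C\Delta\Lambda^{-1}\sum_{r\le\Lambda}r^{2-p}(r+s),
$$

which is negligible. With $\mathbf u=\mathbf S(b)$, we have obtained

$$
\Phi=S^2D[G(t_0)-G(t_1)]-\mathcal R+\text{negligible},\qquad
\mathcal R=\sum_{r\le\Lambda}r^{-p}\sum_x\sum_{z\ne x,y}k\,\langle\mathbf u\cdot\mathbf R\rangle. \tag{5.8}
$$

### 5.4 The remainder

It remains to show that $\mathcal R$ is negligible. The operator $\mathbf R$ is odd under the exchange of $x$ and $y$, and $\mathbf R=Q_{xyz}\mathbf RQ_{xyz}$. By Lemma 1,

$$
|\langle\mathbf u\cdot\mathbf R\rangle|\le C\gamma r(r+s).
$$

We replace $k$ by $k^\sharp=1_{\{x<z<y\}}1_I(z)$. The two kernels agree unless $z$ is within $2s$ of one of $x,y,t_0,t_1$. At fixed $r$, each has total weight at most $r|I|$. Hence $\sum_{x,z}|k-k^\sharp|\le C\Lambda\min(r,s)$, and the replacement costs $O(\ell s\gamma\Lambda)$.

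Label the two sites carrying $h$ as $v$ and $v+n$. The remainder becomes $\sum_{n<\Lambda}\sum_vU(v,n)$, where

$$
U(v,n)=\sum_{d=1}^{\Lambda-n}(n+d)^{-p}\Big\langle\mathbf u\cdot\big[1_I(v)\mathbf S_{v-d}-1_I(v+n)\mathbf S_{v+n+d}\big]h_{v,v+n}\Big\rangle .
$$

The nonnegative operator $h_{v,v+n}$ commutes with the other factors, so

$$
|U(v,n)|\le Cn^{1-p}q(n). \tag{5.9}
$$

At most $2|I|$ values of $v$ contribute for each $n$. The terms with $n\le s$ give $O(s\gamma\Lambda)$.

If $p>3$, the terms with $n>s$ give at most

$$
C\Lambda\frac A\xi\left(s^{3-p}+r_0s^{2-p}\right)\le C\Delta\,\ell^{39}s^{3-p}.
$$

This is negligible, which finishes that case.

Now let $p=3$ and $n>s$. Here $D$ is comparable to $\ell$, so $\Delta\ln\ell$ is negligible. At most $2n$ values of $v$ have $1_I(v)\ne1_I(v+n)$. They contribute at most

$$
C\sum_{s<n<\Lambda}\frac{q(n)}n\le C\frac A\xi\Big(\Lambda+r_0\ln\frac\Lambda s\Big)\le C\Delta\ln\ell .
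$$

Put $\eta=\ell^{-40}$. By (5.1) and (5.9), the terms with $n\ge\beta\eta^{12}$ contribute at most $C\Delta\ln(\xi/(\beta\eta^{12}))\le C\Delta\ln\ell$.

We are left with $s<n<\beta\eta^{12}$ and $v,v+n\in I$. In this range the two spins in the bracket nearly cancel, by Lemma 4. Put $L=\lfloor\eta^2n\rfloor$, and cut the range $1\le d\le\min(\Lambda-n,n/\eta)$ into cells of length $L$. Discard the incomplete cell and all $d>n/\eta$. On each cell, replace $(n+d)^{-3}$ by its minimum. These changes alter $U$ by at most $C\eta^2n^{-2}q(n)$.

What remains is a combination, with total weight at most $Sn^{-2}$, of terms

$$
\langle\mathbf u\cdot(\mathbf m_1-\mathbf m_2)h\rangle,\qquad h=h_{v,v+n}.
$$

The two blocks have length $L$, avoid the sites $v$ and $v+n$, and lie in an interval of length $R=3n/\eta$. For $\delta=\eta^2$ we have $\kappa\delta^2\ge c\beta\eta^{11}/n\ge c\ell^{40}$. Lemma 4 therefore gives $P(W>\eta^2)\le\ell^Cn^{-3/2}$.

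By the definition of $W$,

$$
|\mathbf m_1-\mathbf m_2|^2=\frac{(j_1-j_2)^2+j_1+j_2}{(SL)^2}+2W\le\sum_{i=1,2}\Big(1-\frac{j_i}{SL}\Big)+\frac4L+2W.
$$

All these operators commute with $h$, and $1/L\le\eta^2$. Lemma 1(c) gives

$$
\langle h|\mathbf m_1-\mathbf m_2|^2\rangle\le C\left[q(L)+\eta^2q(n)+\ell^Cn^{-3/2}\right].
$$

The Schwarz inequality then yields

$$
|\langle\mathbf u\cdot(\mathbf m_1-\mathbf m_2)h\rangle|\le C\left[\eta q(n)+\eta^{-1}q(L)+\ell^Cn^{-3/2}\right]. \tag{5.10}
$$

Put $\Theta=\sum_{r\le\xi}r^{-2}q(r)$. Using Lemma 1(d) for $r\le s$ and (5.1) for $r>s$, we find $\Theta\le CA\ell^{39}/\xi$. Each value of $L$ arises from at most $2\eta^{-2}$ values of $n$, all at least $L/\eta^2$. Hence $\sum_nn^{-2}q(L)\le2\eta^2\Theta$.

Summing (5.10) over $v$ and $n$ with weight $n^{-2}$, we get at most

$$
C\Lambda\left(\eta\Theta+\ell^Cs^{-5/2}\right)\le C\Delta+CT\Lambda/\ell .
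$$

Thus $\mathcal R$ is negligible. Equations (5.5) and (5.8) prove Proposition 5. ∎

### 5.5 Solution of the equation

We first bound $A$. Put $\psi(\Lambda)=S^2-G_\Lambda(6\Lambda)$. The refinement rule for tent functions gives

$$
G_{2\Lambda}(12\Lambda)=\tfrac14[G_\Lambda(11\Lambda)+2G_\Lambda(12\Lambda)+G_\Lambda(13\Lambda)].
$$

Proposition 5 with $M=13$ therefore implies

$$
\psi(2\Lambda)\le\psi(\Lambda)+C\Lambda/\xi+C\epsilon A(\Lambda+r_0)/\xi .
$$

At the initial scale, $\psi(\Lambda_0)\le C\gamma\Lambda_0^2\le Cr_0/\xi$. There are $O(\ln\ell)$ dyadic scales between $\Lambda_0$ and $r_0$. For $\Lambda=2^i\Lambda_0\le\xi$ we thus obtain

$$
\psi(\Lambda)\le C(1+A\epsilon\ln\ell)(\Lambda+r_0)/\xi .
$$

For $r\le\Lambda/4$, average the inequality $h_{0r}\le C(h_{0v}+h_{rv})$ over $|v-6\Lambda|\le\Lambda/4$. This gives $q(\Lambda/4)\le C\psi(\Lambda)$, which bounds $q(r)$ for all $r\le\xi/8$. For larger $r$ we use $q\le S^2$. Therefore

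$$
A\le C+CA\epsilon\ln\ell .
$$

Since $\epsilon\ln\ell\to0$, we conclude that $A\le C$.

Now fix a large integer $m$, and take $\Lambda=\lfloor\xi/m\rfloor$ and $M=2m^2$. Then $\beta S^2D(\Lambda)/\xi\to1$. Proposition 5 becomes

$$
G(t)=G(5\Lambda)-\frac1\xi\sum_{5\Lambda\le t'<t}G(t')+o(1),
$$

uniformly for $5\Lambda\le t\le m\xi$. By the discrete Gronwall inequality,

$$
G(t)=G(5\Lambda)e^{-(t-5\Lambda)/\xi}+o(1).
$$

By (5.1), both $G(5\Lambda)$ and $g(r)$ for $1\le r\le5\Lambda$ equal $S^2+O(1/m)$. By (5.7), $G(t)-g(t)=O(m^{-1/2})$ for $t\ge5\Lambda$. The constants here do not depend on $m$. Hence

$$
\limsup_{\beta\to\infty}\max_{1\le r\le m\xi}|g(r)-S^2e^{-r/\xi}|\le Cm^{-1/2}.
$$

The left side is nondecreasing in $m$, so it vanishes. This is the first statement in (1.3).

It follows that $\xi^{-1}\sum_{|r|\le2m\xi}g(r)\to2S^2(1-e^{-2m})$. Apply (3.2) with $L=\lceil m\xi\rceil$, and then let $m\to\infty$. Since $g\ge0$, we obtain $\sum_rg(r)\sim2S^2\xi$. This completes the proof of the Theorem. ∎

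## 6. Discussion

With $J$ restored, our results for $p\ge3$ read

$$
\chi\sim\frac{2JS^4}{3T^2}\times\begin{cases}\zeta(p-2)&(p>3)\\ \ln(J/T)&(p=3).\end{cases} \tag{6.1}
$$

For $2<p<3$, the quantity $J\chi$ lies between two constant multiples of $(JS^2/T)^{(p-1)/(p-2)}$.

For $p>3$, the formula of ref. [3] is thus asymptotically exact, including its amplitude. At $S=1/2$ the right side tends to $J/(24T^2)$ as $p\to\infty$, which is the Bethe ansatz value for the nearest-neighbor chain [1]. The exponential in (1.3) is the correlation function of the classical chain. This agrees with the universality proposed by Takahashi, Nakamura and Sachdev [19].

For $p=3$, the suggested logarithm is present. Its power is one and its coefficient is $2JS^4/3$. The inverse-cube chain therefore belongs to the "essentially long-range" region, as Nakano and Takahashi expected. The form of the answer can be guessed from their dispersion $JSk^2\ln(1/k)$ at $k=1/\xi$. What is new is its proof for the interacting quantum chain.

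The main difficulty in §5 is a conflict of scales. The Ward identity is accurate for spins averaged over more than a thermal wavelength, whereas the remainder in (5.6) is directly controlled only below that length. The cancellation in §5.2 connects the two regimes. It works because $\sum_t\mathbf S(\bar f_t)\times\mathbf S(a_t)$ is a smoothed and localized version of $\sum_{x>z}\mathbf S_x\times\mathbf S_z$. The latter is the Yangian generator of the integrable chain [20], although no integrability is needed here.

For $2<p<3$ we have confirmed the predicted dependence on $T$, $J$ and $S$. We have not shown that the amplitude converges, and we make no claim about the value given for it in ref. [3]. The region $p\le2$ is not treated here.

## Appendix

We prove (3.1). The argument is that of Asano and of Suzuki and Fisher [21], followed by that of Newman [22].

To an operator $X$ on finitely many spins $1/2$, associate the polynomial $\sum_{\sigma,\tau}\langle\sigma|X|\tau\rangle u^\sigma v^\tau$, where $\sigma,\tau$ are the sets of down spins. Let $\mathcal L$ be the class of operators whose polynomial is identically zero or has no zero in the open unit polydisc. This class is closed under tensor products. By Hurwitz's theorem it is also closed under limits.

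Suppose that $a+bu+cv+duv\ne0$ for $|u|,|v|<1$. Setting $u=v$ shows that $a\ne0$ and $|d|\le|a|$. Hence

$$
a+td\ne0\qquad(|t|<1). \tag{A.1}
$$

Letting $t\to1$, we see that $\mathcal L$ is closed under contraction of indices. It is therefore closed under products and partial traces.

Let $\mathsf P$ be the exchange of two spins, and let $a,b\ge0$. The polynomial of $a+b\mathsf P$ is

$$
(1+u_1v_2)(1+u_2v_2)\,[a\phi(u_1)+b\phi(u_2)],\qquad \phi(u)=\frac{1+uv_1}{1+uv_2}.
$$

The image of the unit disc under $\phi$ is convex and omits $0$. Thus $a+b\mathsf P\in\mathcal L$.

Represent each spin $S$ by $2S$ spins $1/2$. Trotter's formula shows that $e^{-\beta H}\in\mathcal L$. The symmetrizer at each site is a limit of similar exponentials, so it also lies in $\mathcal L$. Hence so does the reduced density matrix of $B$.

Contract its remaining indices using (A.1) with $t=e^{-z}$. This gives $\langle e^{zS_B^3}\rangle\ne0$ for $\operatorname{Re}z>0$. The function is even and of exponential type, so Hadamard's theorem gives

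$$
\langle e^{zS_B^3}\rangle=\prod_k(1+z^2/\alpha_k^2)
$$

with real $\alpha_k$. The fourth cumulant of $S_B^3$ is then $-12\sum_k\alpha_k^{-4}\le0$. This is the first inequality in (3.1). The second follows from $g_N\ge0$.
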